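# The complete class of nonlocal anyon-like operators realizing quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all disorder operators for which the Schwinger construction on a finite lattice yields $U_q(\mathfrak g)$, assuming $q_i^4\neq1$. The disorder operators may be arbitrary invertible functions of the configuration, and the sites may carry arbitrary minuscule representations. For simply laced $\mathfrak g$, the solutions up to gauge form an open subset of the Losev–Manin space, and the known anyonic realizations are its torus-fixed points. In types $B$ and $C$ there are two families with spectral parameters, together with an exceptional two-parameter family on pairs of sites.

## 1. Introduction

Quantum algebras can be built from fermions dressed with nonlocal disorder operators. Lerda and Sciuto [1] obtained $SU_q(2)$ in this way from lattice anyons. Their construction was extended to $SU_q(N)$ [2], to the classical series [3] and to affine algebras [4]. Chaichian, Gonzalez Felipe and Montonen [5] asked which other nonlocal operators can serve. They gave sufficient conditions for $SU_q(2)$, with disorder operators that are exponentials of linear forms in the occupation numbers, and proposed looking for further generalizations.

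Diagonally dressed generators depending on spectral parameters have since appeared elsewhere. They occur in the factorizing basis of spin chains [6,7], and in the fixed-point and $\ell$-weight bases of quantum loop algebra modules [8–10]. These works construct solutions. To our knowledge it has not been determined what all the solutions are.

In this paper we determine them, with no ansatz for the disorder operators, for every simple Lie algebra that has a minuscule representation. The result is the theorem at the end of section 4. Its generic simply laced solutions are the expressions familiar from [6–10], and we claim no novelty for those formulae. The new results are the completeness of the list and the exceptional two-site solutions in types $B$ and $C$. As a special case, the conditions of [5] turn out to be essentially necessary within their ansatz.

Our starting equations are $q$-versions of the diamond and crossing conditions for weight bases used by Donnelly [11]. A three-index equation similar to (9) below occurs in the classification of dynamical $R$-matrices [12].

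## 2. Lattice realizations of quantum algebras

Let $\mathfrak g$ be a simple Lie algebra with simple roots $\alpha_i$, and write $\mu^i=\langle\mu,\alpha_i^\vee\rangle$. Put $q_i=q^2$ for the long roots of $B_n$ and $C_n$, and $q_i=q$ otherwise. We use $[m]_i=(q_i^m-q_i^{-m})/(q_i-q_i^{-1})$ and assume throughout that $q_i^4\ne1$ for all $i$. Other roots of unity are allowed.

Let $\Omega$ be a set of $L$ sites, each carrying a nontrivial minuscule representation. The weights at a site form one Weyl orbit and pair with every coroot to $0$ or $\pm1$. In types $A,D,E_6,E_7$ the representation may vary from site to site. In type $B_n$ it is the spinor representation, and in type $C_n$ the vector representation.

The states are labelled by configurations $\mu=(\mu_x)_{x\in\Omega}$. The operator $\sigma_i^\pm(x)$ replaces $\mu_x$ by $\mu_x\pm\alpha_i$ if this is a weight, and gives zero otherwise. Consider

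$$E_i^+=\sum_xA_i(x)\sigma_i^+(x),\qquad E_i^-=\sum_xB_i(x)\sigma_i^-(x),\qquad H_i=\sum_x\mu_x^i ,\tag{1}$$

where $A_i(x)$ and $B_i(x)$ are **arbitrary invertible diagonal operators**. The commutators with $H_i$ are automatically correct, so the problem is to solve

$$[E_i^+,E_j^-]=\delta_{ij}[H_i]_i .\tag{2}$$

We shall see that the Serre relations then follow. Two solutions are *gauge equivalent* if they are conjugate by an invertible diagonal operator.

To connect this with anyons, take fermions $\chi_i(x)$, $i=1,\dots,N$, with occupation numbers $N_i(x)$. Define

$$\eta_i(x)=K_i(x)\chi_i(x),\qquad \eta_i^+(x)=\chi_i^+(x)K_i(x)^{-1},$$

and define $\tilde\eta_i,\tilde\eta_i^+$ likewise from $\tilde K_i$. Here $K_i(x)$ and $\tilde K_i(x)$ are any invertible functions of the occupation numbers. The Schwinger generators $\sum_x\eta_i^+\eta_{i+1}$ and $\sum_x\tilde\eta_{i+1}^+\tilde\eta_i$ preserve the particle number $k_x$ at each site.

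In the sector with given $k_x$, these generators are of the form (1) for $\mathfrak{sl}_N$, with $\Lambda^{k_x}\mathbb C^N$ at $x$. Empty and full sites drop out. Every operator (1) arises in this way, since the ratios $K_{i+1}/K_i$ and $\tilde K_{i+1}/\tilde K_i$ are arbitrary.

For $N=2$, put $m_y=N_1(y)-N_2(y)$. The ansatz of [5] is

$$A(x)=q^{\sum_{y\ne x}F(x,y)m_y},\qquad B(x)=q^{\sum_{y\ne x}G(x,y)m_y}.\tag{3}$$

The sufficient conditions found there are $F(x,y)=-G(y,x)$ and $F(x,y)-F(y,x)=\pm1$ for $y\gtrless x$.

We need some terminology for a single site. A *link* $e$ of *colour* $i$ is a pair of weights $e^+$ and $e^-=e^+-\alpha_i$. The following facts are immediate.

* Two links leaving a weight in the same direction cannot have adjacent colours $i,j$. Otherwise the coroot $\alpha_i^\vee+\alpha_j^\vee$ would pair with that weight to $\pm2$.
* Two links of distinct non-adjacent colours with a common end are sides of a square. We call opposite sides *parallel*.
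* If $i,j$ are joined by a simple bond and $e$ has colour $i$, then $(e^-)^j=(e^+)^j+1$. Hence exactly one link $e^{(j)}$ of colour $j$ touches $e$. It lies directly below or directly above $e$, and we put $\epsilon(e)=+1$ or $-1$ accordingly.

## 3. Schwinger construction from arbitrary disorder operators

Join two configurations by an edge when one site moves along one link. The nonzero matrix elements of $E^+$ and $E^-$ are functions $A$ and $B$ on the edges. Their product $w=AB$ is gauge invariant.

Two edges leaving a configuration in the same direction span a square. Number its directions $1,2$, and let $A_k,B_k$ denote the values on edges of direction $k$. Let $D_kX$ be the value of $X$ after an upward step in direction $k$, divided by its value before the step.

An off-diagonal matrix element of $[E_i^+,E_j^-]$ that receives any contribution receives exactly two, from the two paths across one square. Thus (2) is equivalent to

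$$D_2A_1\cdot D_1B_2=D_1A_2\cdot D_2B_1=1\quad\text{on every square},\tag{4}$$

$$\sum_{x:\ \mu^i_x\ne0}\mu_x^i\,w_{x,i}(\mu)=\Big[\sum_x\mu_x^i\Big]_i .\tag{5}$$

Here $w_{x,i}(\mu)$ is the value of $w$ on the edge through $\mu$ of colour $i$ at $x$.

**The function $w$ fixes the gauge class.** Suppose $(A,B)$ and $(A',B')$ satisfy (4) and have the same $w$. Then $C=A'/A=B/B'$ obeys $D_2C_1=D_1C_2$, so its products along the two upward paths across a square agree.

It follows that the product of $C$ along an upward path from $\mu$ to the highest configuration depends only on $\mu$. This is seen by induction on the length, since the first edges of two such paths coincide or span a square. This product is the required gauge transformation.

**Only two-body terms occur.** For links $e$ at $x$ and $f$ at $y\ne x$, let $w_e$ be the value of $w$ on an edge along $e$, and put

$$r(e,f)=\frac{w_e|_{\mu_y=f^+}}{w_e|_{\mu_y=f^-}} .$$

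Multiplying the two relations (4) gives

$$r(e,f)\,r(f,e)=1 .\tag{6}$$

Now take a cube of commuting moves. For $\{k,l,m\}=\{1,2,3\}$ put $X_k=D_lD_mA_k$ and $Y_k=D_lD_mB_k$. Applying $D_m$ to (4) gives $X_kY_l=1$ for all $k\ne l$. Hence the three $X_k$ are equal, and $D_lD_mw_k=X_kY_k=1$.

So $r(e,f)$ does not depend on the state of any third site. It is also unchanged when $e$ or $f$ is replaced by a parallel link.

**Reduction to two and three sites.** Fix a colour $i$, which we drop from the notation, and a configuration. Let $S$ be the set of sites with $\mu_x^i\neq0$. Each $x\in S$ sits at an end of a unique $i$-link $e_x$. Let it run over both ends, $m_x=\mu^i_x=\pm1$. With $r_{xy}=r(e_x,e_y)$ we have

$$w_x=w_x^0\prod_{y\in S\setminus x}r_{xy}^{(1+m_y)/2},$$

where $w_x^0$ is independent of the $m_y$.

Choose $T\subset S$ and sum (5) over all $m_y$ with $y\in S\setminus T$. The terms with $x\notin T$ cancel, because $w_x$ does not depend on $m_x$. Since $[m+1]+[m-1]=[2][m]$, we obtain

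$$\sum_{x\in T}m_xw_x^0\prod_{y\in T\setminus x}r_{xy}^{(1+m_y)/2}\prod_{y\in S\setminus T}(1+r_{xy})=[2]^{|S|-|T|}\Big[\sum_{x\in T}m_x\Big].\tag{7}$$

For $T=\{x\}$ this reads $w_x^0\prod_{y\in S\setminus x}(1+r_{xy})=[2]^{|S|-1}\ne0$. For links of the same colour at different sites we may therefore define

$$p(e,f)=\frac{[2]_i}{1+r(e,f)}\neq0 .$$

By (6), $p(e,f)+p(f,e)=[2]_i$ and $r(e,f)=p(f,e)/p(e,f)$. Hence, for $e$ of colour $i$ at $x$,

$$w_e=\prod_{y\ne x}\phi_e(\mu_y),\qquad 
\phi_e(\mu_y)=\begin{cases}p(e,f),&\mu_y=f^-,\\ p(f,e),&\mu_y=f^+,\\ 1,&\mu_y^i=0,\end{cases}\tag{8}$$

where $f$ is the $i$-link through $\mu_y$. Taking $|T|=3$ and all $m_x=-1$ in (7) gives, for links of one colour at three different sites,

$$p(e,f)p(e,g)+p(f,e)p(f,g)+p(g,e)p(g,f)=[3]_i .\tag{9}$$

Introduce the Möbius transformation

$$\psi_q(u)=\frac{qu-q^{-1}}{u-1},\qquad \psi_q(u)+\psi_q(1/u)=q+q^{-1},\qquad \frac1{\psi_q(u)}=\psi_q(q^{-2}/u),\tag{10}$$

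and define $u(e,f)\in\mathbb C\cup\{\infty\}$ by $p(e,f)=\psi_{q_i}(u(e,f))$.

The quantity $\gamma=(u+1)/(u-1)$ is antisymmetric in $e,f$, and $2p=[2]_i+(q_i-q_i^{-1})\gamma$. Substituting, (9) becomes

$$\gamma_{ef}\gamma_{fg}+\gamma_{fg}\gamma_{ge}+\gamma_{ge}\gamma_{ef}=-1 .$$

Equivalently, $\prod(\gamma+1)=\prod(\gamma-1)$, with products over $ef,fg,ge$. We have derived three necessary conditions.

**(C1)** $u(f,e)=1/u(e,f)$ and $u(e,f)\notin\{1,q_i^{\pm2}\}$. Moreover $u$ is unchanged when a link is replaced by a parallel one.

**(C2)** For links of one colour at three different sites, either $u(e,f),u(f,g),u(g,e)$ lie in $\mathbb C^*$ and have product $1$, or one of them is $0$ and another is $\infty$.

**(C3)** Equation (6) holds for links of adjacent colours, with $r(e,f)=\phi_e(f^+)/\phi_e(f^-)$.

Write $e\ll f$ if $u(e,f)=\infty$, and $e\sim f$ if $u(e,f)\in\mathbb C^*$. Write $e\lesssim f$ if either holds. For a set of links of one colour at distinct sites, (C2) says that $\lesssim$ is a total preorder. It also says that $u(e,f)=z_f/z_e$ inside each class, for suitable $z_e\in\mathbb C^*$.

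**The conditions are sufficient.** Assume (C1)–(C3). Choose any auxiliary order on $\Omega$ and set

$$A_e=\prod_{y<x}\phi_e(\mu_y),\qquad B_e=\prod_{y>x}\phi_e(\mu_y).\tag{11}$$

On a square within one site, (4) holds because parallel links have the same $\phi$. On a square involving two sites, (4) reduces to (6). For equal colours this is clear from (8), and for adjacent colours it is (C3). For distinct non-adjacent colours both factors equal $1$, by (C1).

It remains to check (5). If the links $e_x$, $x\in S$, form a single class, then (8) reads

$$w_x=\prod_{y\in S\setminus x}\frac{q_i^{m_y}z_x-q_i^{-m_y}z_y}{z_x-z_y}.\tag{12}$$

In this case (5) is the residue theorem for

$$\frac{dz}{z}\prod_{y\in S}\frac{q_i^{m_y}z-q_i^{-m_y}z_y}{z-z_y}.$$

If there are several classes, multiply the $z$'s of the $k$-th class by $\Lambda^k$ and let $\Lambda\to\infty$.

Thus the gauge classes of solutions of (2) correspond bijectively to the functions $u$ satisfying (C1)–(C3).

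## 4. The complete class of solutions

We first evaluate (C3) for a simple bond between $i$ and $j$. Take $i$-links $e$ at $x$ and $g$ at $y$, and put $f=g^{(j)}$. Every $j$-link at $y$ arises in this way.

If $f$ is below $g$, then $r(e,f)=p(e,g)$. If it is above $g$, then $r(e,f)=1/p(g,e)$. By (10), in both cases

$$r(e,f)=\psi_{q_i}\big(q_i^{\epsilon(g)-1}u(e,g)\big),\qquad r(f,e)=\psi_{q_i}\big(q_i^{-\epsilon(e)-1}u(f,e^{(j)})\big),$$

the second formula being the first with the sites and colours exchanged. By (10) again, (C3) is equivalent to

$$u(e^{(j)},g^{(j)})=q_i^{\epsilon(g)-\epsilon(e)}\,u(e,g).\tag{13}$$

### Simply laced algebras

We need a height function on links, which is essentially the rank in the minuscule poset [13]. Let $\rho$ be the Weyl vector. For a weight $\lambda$ at a site and a link $e$ of colour $i$, put

$$\rho_\lambda=\rho-\sum_{\beta>0,\ \langle\lambda,\beta^\vee\rangle<0}\beta,\qquad h(e)=(\rho_{e^+})^i .$$

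The reflection $s_j$ permutes the positive roots other than $\alpha_j$. Therefore $\rho_{s_j\lambda}=s_j\rho_\lambda$ if $\lambda^j\ne0$, and $(\rho_\lambda)^j=1$ if $\lambda^j=0$.

Consequently parallel links have equal height. If $e^{(j)}$ is below $e$, then $(e^+)^j=0$ and

$$h(e^{(j)})=(s_i\rho_{e^+})^j=(\rho_{e^+})^j+(\rho_{e^+})^i=1+h(e).$$

Exchanging the two links gives $h(e^{(j)})=h(e)+\epsilon(e)$ in general. With $\zeta(e,f)=q^{h(e)-h(f)}u(e,f)$, equation (13) becomes

$$\zeta(e^{(j)},f^{(j)})=\zeta(e,f).$$

All links at a site are connected by parallel moves and moves $e\mapsto e^{(j)}$. Indeed, if $e^+$ is not the highest weight, some $j$ has $(e^+)^j=-1$. Then either $e^{(j)}$ or the parallel link $e+\alpha_j$ is higher than $e$. Only one link leaves the highest weight, since that weight is fundamental.

Now fix a link $f$ at $y$. The Dynkin diagram is a tree, so $f$ belongs to a family $(f_k)$, with one link of each colour, such that $f_k^{(l)}=f_l$ for adjacent $k,l$. The function $e\mapsto\zeta(e,f_{\mathrm{colour}(e)})$ on the links at $x$ is invariant under both moves, hence constant.

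So $\zeta(e,f)$ is independent of $e$, and by symmetry of $f$. It is also independent of the colour, and we call it $\zeta_{xy}$. Conversely, any such $\zeta$ satisfies (13).

The powers of $q$ cancel in (C2), which becomes the same condition on $\zeta_{xy}$. Hence $\Omega$ splits into ordered blocks, with $u(e,f)=\infty$ when the block of $e$ precedes that of $f$. Inside a block,

$$u(e,f)=z_f/z_e,\qquad z_e=q^{h(e)}z_x\quad(e\text{ at }x),\qquad z_x\in\mathbb C^*.\tag{14}$$

### Types $B$ and $C$: two sites

For $C_n$ the links form a descending chain $a_1,\dots,a_{n-1},b,c_{n-1},\dots,c_1$. The links $a_i,c_i$ have colour $i$, and $b$ has the long colour $n$.

For $B_n$ the weights are $\frac12(\pm1,\dots,\pm1)$. A link of colour $i<n$ changes the signs $(+,-)$ in positions $i,i+1$ to $(-,+)$. A link of the short colour $n$ flips the last sign. Give a link of colour $i$ the label $(i,k)$, where $k$ counts the minus signs in the first $i-1$ positions.

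Parallel moves connect exactly the links with the same label. For $i\le n-2$, a link $(i,k)$ touches a link $(i+1,k)$ above it or a link $(i+1,k+1)$ below it, according to the sign in position $i+2$.

In both types the links of the two colours at the double bond form descending chains $(a,b,c)$, with $b$ long and $a,c$ short. The chain is $(a_{n-1},b,c_{n-1})$ for $C_n$. For $B_n$ the chains have labels $((n,k),(n-1,k),(n,k+1))$ with $0\le k\le n-2$.

Let primes denote a second site. For $e=a$ or $c$, equation (8) gives

$$r(e,b')=\frac{p(e,a')}{p(c',e)},\qquad r(b',a)=\frac1{p(b,b')},\qquad r(b',c)=p(b',b).$$

So (C3) for the double bond is

$$p(a,a')=p(c,c')=p(c',a)\,p(b,b'),\qquad p(a',a)=p(c',c)=p(c,a')\,p(b',b).\tag{15}$$

Put $t=u(a,a')$ and $v=u(b,b')$, using the chains with $k=0$ in type $B$. For $C_n$, equations (13) and (15) are equivalent to

$$\begin{gathered}u(b,b')=v,\qquad u(a_i,a_i')=u(c_i,c_i')=t,\\
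p(c'_{n-1},a_{n-1})=\frac{\psi_q(t)}{\psi_{q^2}(v)},\qquad p(c_{n-1},a'_{n-1})=\frac{\psi_q(1/t)}{\psi_{q^2}(1/v)},\\
u(a_i,c_i')=q^{2(n-1-i)}u(a_{n-1},c'_{n-1}),\qquad u(a_i',c_i)=q^{2(n-1-i)}u(a'_{n-1},c_{n-1}).\end{gathered}\tag{16}$$

For $B_n$ they are equivalent to

$$\begin{gathered}u((i,k),(i,l)')=q^{4(l-k)}v\quad(i<n),\qquad p((n,k),(n,l)')=P_{l-k},\\
P_0=\psi_q(t),\qquad P_d=(q+q^{-1}-P_{d+1})\,\psi_{q^2}(q^{4d}v)\quad(1-n\le d\le n-2).\end{gathered}\tag{17}$$

Here the first relation in (15) gives the recursion at $d=l-k$. By (10), the second gives the same recursion at $d-1$.

Thus two sites admit **two free parameters** $(t,v)$, restricted only by the excluded values in (C1). The choice $t=v=\infty$ makes every $u(e,f')$ infinite. In that case we write $x\prec y$, where $y$ is the primed site.

### Types $B$ and $C$: any number of sites

We continue with the chains used to define $t$ and $v$. Since $p(b,b')+p(b',b)=q^2+q^{-2}$, equation (15) implies

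$$\frac{p(a,a')}{p(c',a)}+\frac{p(a',a)}{p(c,a')}=q^2+q^{-2}.\tag{18}$$

Two observations follow.

(i) *If $a\ll a'$, then each of $a\ll c'$ and $c\ll a'$ is equivalent to $x\prec y$.* Indeed, by (15) each is equivalent to $v=\infty$.

(ii) *If $a\sim a'$, then $a\sim c'$ or $c\sim a'$.* Otherwise both denominators in (18) lie in $\{q,q^{-1}\}$. If they are equal, (18) gives $q^2=1$. If they differ, it gives $p(a,a')=q^{\pm1}$, contradicting $a\sim a'$.

Take three sites, indicated by superscripts and numbered so that $a^1\lesssim a^2\lesssim a^3$. By (15) the $c$'s are ordered in the same way. In each case below, transitivity is applied only to links at three different sites.

* **$a^1\sim a^2\ll a^3$.** By (ii) we may assume $c^1\sim a^2$. Then $c^1\ll a^3$, and hence $c^2\ll a^3$. By (i), $1\prec3$ and $2\prec3$.
* **$a^1\ll a^2\sim a^3$.** We may assume $a^2\sim c^3$. Then $a^1\ll c^3$, and hence $a^1\ll c^2$. So $1\prec2$ and $1\prec3$.
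* **$a^1\ll a^2\ll a^3$.** If $1\prec2$, then $c^1\ll a^2\ll a^3$, so also $1\prec3$. Otherwise (i) gives $c^2\lesssim a^1\ll a^3$. Then $c^1\ll c^2\ll a^3$, so $2\prec3$ and $1\prec3$.
* **$a^1\sim a^2\sim a^3$.** By (ii), some ratio $u(a^x,c^y)/u(a^x,a^y)$ lies in $\mathbb C^*$. By (C2) it is unchanged when $x$ or $y$ is replaced by the third site. So it has a common value $\kappa$ for all six ordered pairs.

The relation $\prec$ is transitive by (C2). In the first three cases some site is comparable with both others, and in the last case no two sites are comparable. Hence incomparability is also transitive, and $\Omega$ again splits into ordered blocks.

In a block with at least three sites, every triple belongs to the last case. Therefore $u(a^x,a^y)=z_y/z_x$, and $\kappa$ is constant on the block. Put $\lambda=q^{-2}\kappa$ and $t=z_y/z_x$. By (10), equation (18) requires the vanishing of

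$$\psi_q(t)\psi_q(\lambda t)+\psi_q(1/t)\psi_q(\lambda/t)-q^2-q^{-2}=\frac{(1-q^{-2})(\lambda+1)(\lambda-q^2)\,t}{(1-\lambda t)(t-\lambda)}.\tag{19}$$

To verify this identity, note that both sides vanish at $t=0,\infty$. For generic $\lambda$, the poles at $t=1$ on the left cancel and the residues at $t=\lambda^{\pm1}$ agree.

Hence $\kappa=q^4$ or $\kappa=-q^2$. Put $\tau=1$ in the first case and $\tau=2$ in the second. In both cases

$$\psi_q(t)\,\psi_q(q^{-2}\kappa t)=\psi_{q^2}(t^\tau),\qquad \kappa^\tau=q^4,\tag{20}$$

so (15) gives $v=t^\tau$. By (10) and (20), the unique solution of (16) or (17) with these parameters is $u(e,f)=z_f/z_e$, where at site $x$

$$\begin{aligned}C_n:&\quad z_{a_i}=z_x,\qquad z_{c_i}=\kappa q^{2(n-1-i)}z_x,\qquad z_b=z_x^\tau,\\
B_n:&\quad z_{(n,k)}=\kappa^kz_x,\qquad z_{(i,k)}=q^{4k}z_x^\tau\quad(i<n).\end{aligned}\tag{21}$$

Conversely, (21) satisfies (C2) and (C3) inside a block. Condition (C2) is automatic for a triple meeting more than one block, so it places no restriction on blocks of two sites.

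The two values of $\kappa$ show the patterns of untwisted and twisted quantum loop algebras, although we do not use that identification.

### Serre relations

Let $m=1-(\alpha_j)^i$ and

$$X=\sum_{k=0}^m(-1)^k\binom mk_{q_i}(E_i^+)^{m-k}E_j^+(E_i^+)^k .$$

Equation (2) gives $[(E_i^+)^k,E_i^-]=[k]_i(E_i^+)^{k-1}[H_i+k-1]_i$. With this, the terms of $[X,E_i^-]$ cancel in pairs. Also, $X$ raises $H_i$ by $m+1>0$.

Suppose first that $q$ is not a root of unity. The state space is then a direct sum of irreducible modules for $E_i^\pm,H_i$. If $\xi$ is a highest vector of weight $\ell$, then $(E_i^-)^{\ell+1}X\xi=0$. But $(E_i^-)^{\ell+1}$ is injective on vectors of weight greater than $\ell$. So $X\xi=0$, and therefore $X=0$. The same argument applies to the lowering operators.

At a root of unity, vary $q$ while keeping the blocks and the parameters $z_x,\tau,t,v$ fixed. The operators (11) depend continuously on $q$, so the Serre relations hold there as well.

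We have proved the following.

**Theorem.** *Let $q_i^4\neq1$ for all $i$. The gauge classes of operators (1) satisfying (2) correspond bijectively to ordered partitions of $\Omega$ into blocks, with the following data on each block of more than one site.*

1. *In types $A,D,E_6,E_7$: numbers $z_x\in\mathbb C^*$, up to a common factor. They define $u$ by (14).*
2. *In types $B,C$, on a block of at least three sites: numbers $z_x\in\mathbb C^*$, up to a common factor, and a choice $(\kappa,\tau)=(q^4,1)$ or $(-q^2,2)$. They define $u$ by (21).*
3. *In types $B,C$, on a block of two sites: a pair $(t,v)\in(\mathbb C\cup\{\infty\})^2$ other than $(0,0)$ and $(\infty,\infty)$. It defines $u$ by (16) or (17).*

*One has $u(e,f)=\infty$ when the block of $e$ precedes that of $f$. The only restriction on the data is $u(e,f)\notin\{1,q_i^{\pm2}\}$. Each class is represented by (8) and (11), with $p=\psi_{q_i}(u)$, and satisfies all the relations of $U_q(\mathfrak g)$.*

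Without the restriction on $u$, the data in case 1 are the points of the $(L-1)$-dimensional Losev–Manin space [14]. Its $L!$ torus-fixed points are the partitions into single sites. They give the anyonic realizations of [1–3,5].

The hypothesis on $q$ cannot simply be dropped. For $\mathfrak{sl}_2$ with $q^2=-1$ and $L=2$, the weights $w_1=\xi m_2$ and $w_2=-\xi m_1$ give a solution for every $\xi\ne0$, and these are not of the form (8).

## 5. Example: Anyon-like operators for $SU_q(N)$

For $k_x$ fermions at $x$, the height of a link of colour $i$ is

$$h=i+k_x-1-2\sum_{l<i}N_l(x).$$

Absorb $q^{k_x}$ into $z_x$. Then in each sector, every anyon-like Schwinger realization of $SU_q(N)$ has

$$w_{x,i}=\prod_{y\neq x,\ m_y\ne0}\frac{q^{m_y}z_{x,i}-q^{-m_y}z_{y,i}}{z_{x,i}-z_{y,i}},\qquad z_{y,i}=z_y\,q^{-2\sum_{l<i}N_l(y)},$$

with $m_y=N_i(y)-N_{i+1}(y)$, or is a limit in which some ratios $z_y/z_x$ tend to $0$ or $\infty$.

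Consider now the ansatz (3) on the whole Fock space for $N=2$. Equation (4) is

$$q^{2(F(x,y)+G(y,x))}=1 .\tag{22}$$

In the sector where only $x$ and $y$ are singly occupied, $w_x=\theta^{m_y}$ with $\theta=q^{F(x,y)+G(x,y)}$. Equation (8) forces $\theta+\theta^{-1}=q+q^{-1}$. So $\theta=q^{\pm1}$, and every $u$ is $0$ or $\infty$. By (C2), there is a total order on $\Omega$ such that

$$q^{F(x,y)+G(x,y)}=q^{\pm1}\quad\text{for }y\gtrless x .\tag{23}$$

Conversely, (22) and (23) give (4) and (5) in every sector. These are the exponentiated conditions of [5], which are therefore necessary as well as sufficient for the ansatz (3), up to the choice of order. That ansatz reaches only the torus-fixed points of the full space of solutions.

Finally, the theorem decides when one can have $(E^+)^\dagger=E^-$, a property that the anyonic generators lack. Take $N=2$, with $L\ge2$ singly occupied sites, and $q=e^{i\pi\nu}$ with $0<\nu<\frac12$.

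Hermiticity requires $w>0$. Conversely, if $w>0$ then $A=B=\sqrt w$ satisfies (4) and gives a hermitian realization. Since $[2]>0$, positivity of $w$ is equivalent to positivity of all $p(e,f)$. Now $\psi_q(u)$ is real only for $|u|=1$, and

$$\psi_q(e^{2i\vartheta})=\frac{\sin(\vartheta+\pi\nu)}{\sin\vartheta}.$$

So the hermitian classes are exactly those with one block, whose points $z_x$ lie on a circle about the origin with all angular separations greater than $2\pi\nu$. They exist if and only if $L\nu<1$.
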